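\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}\newcommand{\sS}{\mathcal S}\newcommand{\sC}{\mathcal C}
\newcommand{\sK}{\mathcal K}\newcommand{\sP}{\mathcal P}\newcommand{\sG}{\mathcal G}
\newcommand{\sF}{\mathcal F}\newcommand{\sH}{\mathcal H}\newcommand{\sX}{\mathcal X}
\newcommand{\m}{\mathfrak m}\newcommand{\B}{\mathfrak B}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\diag}{diag}

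\title{Continua of equilibria of equal charges on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Thomson problem in high dimension has infinitely many non-congruent equilibria for a fixed number of equal charges. More generally, for every nonzero rational $\alpha>-2$, the critical set of the Riesz $\alpha$-energy on a sphere, taken modulo isometries, can contain spheres of any prescribed dimension. The same construction gives continua of central configurations of equal masses, arbitrarily close to a regular simplex. The proof combines a positivity theorem for kernels of the form $s(t)s(t')^{-\lambda}$ with a realization of rational matrix pencils by edge colorings of complete graphs.
\end{abstract}

\maketitle

\section{Introduction}

The {\em Riesz energy} of $N$ distinct points on a unit sphere is
\[
E_\alpha(x_1,\ldots,x_N)=\sum_{i<j}|x_i-x_j|^{-\alpha}\,,\qquad\alpha\neq0\,.
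\]
For $\alpha=1$ this is the energy of $N$ equal charges in Thomson's problem. It has been studied on spheres of all dimensions, see \cite{BHS,BBC}. We call a critical point of $E_\alpha$ an {\em equilibrium}. Thus a configuration is an equilibrium when each force
\begin{equation}\label{eq: force}
F_i=\sum_{j\neq i}|x_i-x_j|^{-\alpha-2}(x_i-x_j)
\end{equation}
is a multiple of $x_i$. Any attempt to count or list the equilibria meets a basic question: {\em are there finitely many of them up to isometry?} For the logarithmic energy of at most six points, finiteness in all dimensions was verified by Gr\"obner bases in \cite{ABC}. For a test charge in the Coulomb field of fixed charges of one sign in $\R^3$, finiteness was recently proved in \cite{EP}.

The same question is classical in celestial mechanics. Points with centroid $c$ form a {\em central configuration of equal masses} if $F_i=\kappa(x_i-c)$ for a constant $\kappa$, and there is a weighted version for arbitrary masses. The finiteness of Newtonian ($\alpha=1$) central configurations up to similarity is the problem of Chazy and Wintner, whose planar case is Smale's sixth problem \cite{Sma}. Positive answers are given in \cite{HM,AK} for four bodies and for five bodies with generic masses, in \cite{Moe} for generic masses in dimension $N-2$, and in \cite{MZ} for five, six and seven equal masses in the plane. Recent preprints treat the planar problem for six arbitrary positive masses \cite{Tom} and for any number of generic masses \cite{LL}. In the other direction, there are continua with a negative mass \cite{Rob,HLM}, and continua for the polynomial potentials $\alpha=-4,-6,\ldots$ \cite{Nur}.

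\begin{example}
Inscribe two equilateral triangles in a circle. For $\alpha=-4$ the six vertices are in equilibrium for every angle between the triangles \cite{Nur}. For $\alpha=1$ the energy is an analytic function of the angle that tends to infinity when the triangles collide, so it is not constant on any interval. In general, the complex singularities of the terms $|x_i-x_j|^{-1}$ must cancel exactly along a family of equilibria. With equal charges, there are no signs or weights to adjust for this purpose.\hfill$\diamondsuit$
\end{example}

We show that such cancellations do occur. Throughout the paper we fix a rational number $\alpha>-2$ with $\alpha\ne0$, and an integer $m\ge1$.

\begin{theorem}\label{thm: Thomson}
For all sufficiently large $N$, the space of congruence classes of equilibria of $E_\alpha$ for $N$ points on $S^{N-2}$ contains an embedded $m$-dimensional sphere.
\end{theorem}

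\begin{theorem}\label{thm: central}
For all sufficiently large $N$, the space of similarity classes of central configurations of $N$ equal masses in $\R^{N-1}$, for the exponent $\alpha$, contains an embedded $m$-dimensional sphere. These configurations may be chosen with all mutual distances equal to $1+O(1/N)$.
\end{theorem}

Points are labeled here. Forgetting labels identifies at most $N!$ classes at a time. To our knowledge, no continuum with equal charges or equal masses was known for any of these exponents, in any dimension. Our proof gives no explicit value of $N$. It does not address the sphere $S^2$, the planar problem of Smale, or the logarithmic energy, and we do not claim that our equilibria are local minimizers.

In Section \ref{sec: preliminaries}, we express the equilibrium condition as the vanishing of a product of two symmetric matrices. With $\lambda=1+\alpha/2$, one matrix is built from the squared distances $s$ and the other from their powers $s^{-\lambda}$.

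In Section \ref{sec: kernels}, we construct finitely many rational functions $s_j$ on a torus with tight control of the kernel $\sum_jw_js_j(t)s_j(t')^{-\lambda}$, where the weights $w_j$ are positive and rational. This is where the singularities cancel. The argument uses Krivine's representation theorem. The use of order units and states follows the approach of \cite{BSS}, and multipliers as in Lemma \ref{lem: multiplier} appear in P\'olya's theorem and in \cite{Fri}.

In Section \ref{sec: pencil}, we deduce a solution of the matrix equation whose entries are rational linear combinations of the $s_j$ and of the $s_j^{-\lambda}$.

In Section \ref{sec: supports}, we pass to many copies of this solution and change basis, so that each entry involves only one linear form from a prescribed list. The basic step is a linear algebra version of the back-and-forth teleportation used by Vaidman \cite{Vai} and Speelman \cite{Spe}. It is combined with a descent modeled on the Clifford hierarchy \cite{GC}, and with the phase kickback trick \cite{KSV}.

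Finally, in Section \ref{sec: assembly}, we use Gauss sums to replace these entries by actual distances, and we prove Theorems \ref{thm: Thomson} and \ref{thm: central}.

\section{Preliminaries on equilibria and positivity}\label{sec: preliminaries}

Set $\lambda=1+\alpha/2$. This is a positive rational number different from $1$. We use the description of central configurations by a Gram matrix and a stress matrix, see \cite{AC}, in the following form.

\begin{lemma}\label{lem: criterion}
Let $(s_{uv})$ be a symmetric matrix with positive entries, indexed by a finite set $\sX$, with constant diagonal $s_*$. Let $S=(s_{uv}-1)$ and $W=(s_{uv}^{-\lambda}-1)$. Let $k\ge1$ be an integer and $\nu=s_*/k$. Assume that
\[
W\mathbf 1=0\,,\qquad \nu I-S\succeq0\,,\qquad(\nu I-S)W=0\,.
\]
Then for every $r\ge0$ there are $N=k|\sX|+r$ points in $\R^{N-1}$ with centroid $0$ and $F_i=Nx_i$, with the following distances. There are $k$ points of each type $u\in\sX$, two distinct points of types $u,v$ have squared distance $s_{uv}$, and each of the remaining $r$ points has distance $1$ from all other points. If $r=0$ and $S\mathbf 1=\sigma\mathbf 1$, then all points have the same norm, which depends only on $\sigma$, $s_*$, $k$ and $|\sX|$.
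\end{lemma}
\begin{proof}
Let $J$ be the $k\times k$ all-ones matrix. Define $G=\frac12\big((s_*I-S\otimes J)\oplus I_r\big)$ and $\Omega=(W\otimes J)\oplus0_r$. Then $G\succeq0$, $\Omega G=0$ and $\Omega\mathbf 1=0$. The diagonal of $G$ is $\frac12$, so vectors $x_i$ with Gram matrix $G$ have the stated distances. They satisfy $\sum_j\Omega_{ij}(x_i-x_j)=0$, that is, $F_i=\sum_j(x_i-x_j)$. Now translate the centroid to $0$. The last statement follows from $\sum_j|x_i-x_j|^2=N|x_i|^2+\sum_j|x_j|^2$.
\end{proof}

\begin{theorem}[{\cite{Kri}, \cite[Theorem 5.4.4]{Mar}}]\label{thm: Krivine}
Let $\mathcal A$ be a commutative ring containing $\Q$. Let $P\subset\mathcal A$ contain $\Q_{\ge0}$ and be closed under sums and products. Assume that for every $f\in\mathcal A$ there is an integer $n$ with $n+f\in P$. If $\varphi(f)>0$ for all ring homomorphisms $\varphi\colon\mathcal A\to\R$ that are nonnegative on $P$, then $f\in P$.
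\end{theorem}

We also use Chevalley's theorem that a homomorphism from a subring of a field to $\C$ extends to a place of the field with values in $\C\cup\{\infty\}$.

The next lemma is a form of the fact that large Paley graphs contain all small graphs \cite{BT}.

\begin{lemma}\label{lem: Gauss}
Let $p$ be an odd prime, and let signs $\epsilon_{ab}=\epsilon_{ba}$ be given for the pairs of distinct elements of a finite set. There are a power $q$ of $p$ and distinct elements $d_a\in\F_q$ such that
\[
\sum_{v\in\F_q}\chi\Big(\Tr_{\F_q/\F_p}\frac{v^2}{d_a-d_b}\Big)=\epsilon_{ab}\sqrt q
\]
for all $a\neq b$ and all nontrivial additive characters $\chi$ of $\F_p$.
\end{lemma}
\begin{proof}
Let $q$ be an even power of $p$, so that all elements of $\F_p^*$ are squares in $\F_q$. The sum is then the quadratic character of $d_a-d_b$ times a Gauss sum $\pm\sqrt q$ that does not depend on $\chi$. By Weil's bound \cite[Theorem 5.41]{LN}, the number of elements whose differences with $r$ given elements have prescribed quadratic characters is $2^{-r}q+O(r\sqrt q)$. So for large $q$ we can choose the $d_a$ one at a time.
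\end{proof}

Let $\sigma_x=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. For $r\ge1$, the matrices
\begin{equation}\label{eq: Clifford}
\Gamma_j=\sigma_z^{\otimes(j-1)}\otimes\sigma_x\otimes I_2^{\otimes(r-j)}\,,\qquad1\le j\le r\,,
\end{equation}
are traceless symmetric signed permutation matrices with disjoint supports, and $(\sum_jy_j\Gamma_j)^2=|y|^2I$. A linear map between Euclidean spaces over $\Q$ is a {\em similarity} if it multiplies squared norms by a positive constant.

\section{Positive combinations of power kernels}\label{sec: kernels}

In this section we write $\lambda=b/a$ with positive integers $a\ne b$. Let $d=m+2$, $Y=(\R/2\pi\Z)^d$ and $\T=Y\times Y$, with coordinates $(t,t')$, and put $\delta=t-t'$. Let $\sO$ be the ring of quotients of polynomials in $\cos t_i,\sin t_i$ with rational coefficients whose denominator has no zero on $Y$. Let $\m\subset\sO$ be the ideal of functions vanishing at $0$. Define the group $\sS=\{u^a\mid u\in\sO,\ u>0\}$. For a positive function $s$ and for $k\in\Z^d$, put
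\[
K_s(t,t')=s(t)s(t')^{-\lambda}\,,\qquad D_k(t,t')=1-\cos(k\cdot\delta)\,.
\]
Let $\sK\subset\Z^d$ consist of the vectors $e_i$ and $e_i+e_j$ with $i<j$, and set
\[
T_0=1+\sum_{i=1}^dD_{e_i}\,,\qquad T_1=\sin t_1\sin t_1'\sum_{k\in\sK}D_k\,.
\]

\begin{definition}
A {\em packet} is a finite family of functions $s_j\in\sS$ with $s_j(0)=1$, together with weights $w_j\in\Q_{>0}$. Its {\em kernel} is $\sum_jw_jK_{s_j}$. The {\em first cost} of $\phi\in\sO$ in the packet is the infimum of $\sum_jc_j^2/w_j$ over all representations $\phi=\sum_jc_js_j$ with $c_j\in\R$. The {\em second cost} is defined in the same way from representations $\phi=\sum_jc_js_j^{-\lambda}$.
\end{definition}

The goal of this section is the following result. Note that the kernel is chosen before the bound on the costs.

\begin{theorem}\label{thm: packet}
For every sufficiently small rational $\rho>0$ there is a function
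\begin{equation}\label{eq: K}
K=T_0+\rho T_1-\sum_{k\in\sK}D_k\sum_j\phi_{kj}(t)\psi_{kj}(t')\,,\qquad\phi_{kj},\psi_{kj}\in\m^2\,,
\end{equation}
where the sums are finite, with the following property. Given finitely many elements of $\m^2$, there are packets with kernel exactly $K$ in which both costs of all these elements are arbitrarily small.
\end{theorem}

\subsection{The algebra generated by the kernels}
Let $\sC$ be the convex cone generated by the $K_s$ with $s\in\sS$, and let $R$ and $R_\Q$ be their real and rational spans. All three are closed under products. For a subgroup $\sS_0\subset\sS$ we define $\sC_0$ and $R_0$ in the same way. Let $B\subset\R(\T)$ be the ring of real rational functions regular on $\T$. Then $R$ lies in the subring $B'\subset B$ of functions $X$ with
\begin{equation}\label{eq: diagonal}
(\lambda\partial_{t_i}+\partial_{t_i'})X=0\quad\text{on }\{t=t'\}\,,\qquad1\le i\le d\,.
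\end{equation}
All places below are places of $\R(\T)$ over $\R$ with values in $\C\cup\{\infty\}$. Such a place has {\em centers} $z_i,z_i'\in\PP^1(\C)$, namely its values at $\tan(t_i/2)$ and $\tan(t_i'/2)$. If all centers are real, the place restricts on $B$ to evaluation at a point of $\T$.

\begin{lemma}\label{lem: places}
There is a finite subset of $\sS$ such that every place at which the corresponding $K_s$ take values in $\R\cup\{\infty\}$ has real centers.
\end{lemma}
\begin{proof}
Fix $i$ and let $\tau=\tan(t_i/2)$. For $u\in\Q(\tau)$ finite and positive on $\PP^1(\R)$, let $Z_u$ be the set of $(z,z')\in\PP^1(\C)^2$ such that $u$ has a zero or a pole at $z$ or $z'$, or else $u(z)^au(z')^{-b}\in\R$. This is a real algebraic set. Suppose that $(z,z')$ lies in every $Z_u$. Taking $u=1+\epsilon f$ with $\epsilon\to0$ gives
\[
a\big(f(z)-f(\bar z)\big)=b\big(f(z')-f(\bar z')\big)
\]
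for all $f\in\Q(\tau)$ regular on $\PP^1(\R)\cup\{z,z'\}$. Evaluations at distinct points are linearly independent and $a\ne\pm b$, so $z$ and $z'$ are real. By noetherianity, finitely many of the $Z_u$ already intersect in $\PP^1(\R)^2$. Take the corresponding functions $u^a$, for all $i$.
\end{proof}

From now on, $\sS_0$ denotes a subgroup of $\sS$ containing this finite set.

\begin{lemma}\label{lem: multiplier}
If $X\in R_0$ is positive on $\T$, then $QX\in\sC_0$ for some nonzero $Q\in\sC_0$. We may require either that $Q\in1+\sC_0$ or that $QX\in1+\sC_0$.
\end{lemma}
\begin{proof}
Let $\Sigma\subset\R(\T)$ be the set of quotients of elements of $\sC_0$, and let $\mathcal A$ be the set of $f$ such that $n\pm f\in\Sigma$ for some integer $n$. The identity
\begin{equation}\label{eq: product}
2(nn'\pm ff')=(n+f)(n'\pm f')+(n-f)(n'\mp f')
\end{equation}
shows that $\mathcal A$ is a ring, and Theorem \ref{thm: Krivine} applies to $\Sigma\cap\mathcal A$. Write $X=X_+-X_-$ with $X_\pm\in\sC_0$. Then $f=X/(X_++X_-)$ lies in $\mathcal A\cap B$. Extend any homomorphism $\mathcal A\to\R$ to a place. Since $1/(1+K_s)\in\mathcal A$ for $s\in\sS_0$, Lemma \ref{lem: places} shows that the place has real centers, so its value at $f$ is positive. Hence $f\in\Sigma$ and $X\in\Sigma$. For the last statement, divide $Q$ by one of the terms of $Q$ or of $QX$.
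\end{proof}

\begin{lemma}\label{lem: localization}
There is a finitely generated $\sS_0$ such that every element of $B'$ has the form $X/Q$ with $X,Q\in R_0$ and $Q>0$ on $\T$.
\end{lemma}
\begin{proof}
Start with any finitely generated $\sS_0$, and let $\widetilde R\subset B'$ be the ring of such quotients. An ideal of $\widetilde R$ or of $B$ without common zeros on $\T$ contains a positive sum of squares, hence a unit. So all maximal ideals of these rings are kernels of evaluations.

We claim that $B$ is integral over $\widetilde R$. If $f\in B$ is not integral, then $1/f$ lies in a maximal ideal of $\widetilde R[1/f]$. The residue field is a quotient of $\widetilde R$, hence equals $\R$. We obtain a place that is real on $R_0$ and infinite at $f$, contrary to Lemma \ref{lem: places}. By the finiteness of integral closure for localizations of affine domains, $B$ is a finite $\widetilde R$-module. Its submodule generated by $R$ is then finitely generated. After adjoining finitely many elements to $\sS_0$, we may therefore assume $R\subset\widetilde R$.

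The algebra $R$ separates the points of $\T$, because the functional $\ell\mapsto\ell(t)-\lambda\ell(t')$ determines $(t,t')$. So exactly one maximal ideal of $B$ lies over each maximal ideal of $\widetilde R$. It suffices to prove that the finite modules $\widetilde R\subset B'$ have the same completion at each point $(t,t')$. Both completions are closed subrings of the power series ring $\widehat B$.

The completion of $\widetilde R$ contains $\log K_s$ for all $s\in\sS$. By approximating jets, it contains $\ell(t)-\lambda\ell(t')$ for all formal germs $\ell$ along the set $\{t,t'\}$. If $t\neq t'$, it is therefore all of $\widehat B$. If $t=t'$, we use the local coordinates $c=(\lambda t'-t)/(\lambda-1)$ and $\delta$. Then
\[
\ell(t)-\lambda\ell(t')=\sum_{j\ge0}\frac{\lambda^j-\lambda}{j!\,(\lambda-1)^j}\,(\delta\cdot\partial)^j\ell(c)\,,
\]
and the coefficient vanishes only for $j=1$. Taking $\ell$ of degree one, two and three in turn, we obtain all $c_i$, $\delta_i\delta_j$ and $\delta_i\delta_j\delta_l$. These generate the ring of series without terms linear in $\delta$. By \eqref{eq: diagonal}, this ring contains $B'$.
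\end{proof}

We fix this group $\sS_0$, and we write $X\le X'$ if $X'-X\in\sC$.

\begin{lemma}\label{lem: unit}
There is a nonzero $e\in\sC$ such that every $X\in R$ satisfies $X\le ce$ for some $c>0$.
\end{lemma}
\begin{proof}
Let $P=1+\sum_i(K_{s_i}+K_{s_i}^{-1})$, where the $s_i$ generate $\sS_0$, and let $C>\max_\T P$. Lemma \ref{lem: multiplier} gives $e\in1+\sC_0$ with $eP\le Ce$. Hence $P^j\le eP^j\le C^je$ for all $j$, which proves the claim for $X\in R_0$. For arbitrary $s\in\sS$, Lemmas \ref{lem: localization} and \ref{lem: multiplier} give $Q\in1+\sC_0$ with $QK_s\in R_0$. Then $K_s\le QK_s\le ce$.
\end{proof}

\subsection{Analytic kernels}
Rescale $e$ so that $e^2\le e$. Then $\|X\|=\inf\{c\mid-ce\le X\le ce\}$ is a norm on $R$, and it is submultiplicative by \eqref{eq: product}. Let $\B$ be the completion, a commutative real Banach algebra. We say that analytic functions on a torus {\em converge analytically} if they converge uniformly on a complex neighborhood of it.

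\begin{lemma}\label{lem: calculus}
The inclusion $R\subset\B$ extends to a homomorphism into $\B$ from the algebra of real analytic functions on $\T$ satisfying \eqref{eq: diagonal}. It takes analytically convergent sequences to convergent sequences.
\end{lemma}
\begin{proof}
Let $s\in\sS$ and $C>\max_\T K_s$. Lemma \ref{lem: multiplier}, applied to the whole group $\sS$, gives $Q\ge1$ with $K_s^j\le QK_s^j\le C^jQ$. Hence $|\varphi(K_s)|\le\max_\T K_s$ for every character $\varphi\colon\B\to\C$.

Extend $\varphi|_R$ to a place, and suppose that one of its centers, say $z\in\{z_i,z_i'\}$, is not real. For $w\in\C$ and small real $\epsilon$, the function
\[
u(\tau)=1+\frac{w\epsilon}{\tau-z+\epsilon}+\frac{\bar w\epsilon}{\tau-\bar z+\epsilon}
\]
is close to $1+w$ at $z$. It is close to $1$ on $\PP^1(\R)$ and at any given point other than $z,\bar z$. Perturb it to have rational coefficients. Then $K_{u^a}$ is close to $1$ on $\T$, while $|\varphi(K_{u^a})|$ is close to $|1+w|^j$ for a fixed $j\in\{a,-b,a-b\}$. A suitable $w$ gives a contradiction. So every character restricts on $R$ to an evaluation. In particular, elements of $R$ that are positive on $\T$ are invertible in $\B$, and by Lemma \ref{lem: localization} the inclusion extends to a homomorphism $B'\to\B$.

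We now use the global coordinates $\delta_j$ and $c_j=t_j'-2\arctan\frac{\sin\delta_j}{2(\lambda-1)}$. This change of coordinates and its inverse are regular rational maps of $\T$, and \eqref{eq: diagonal} becomes $\partial_\delta X=0$ at $\delta=0$. Put $h_j=1-\cos\delta_j$. Separating even and odd parts, every analytic function is uniquely of the form
\[
X=\sum_{I\subset\{1,\ldots,d\}}X_I(c,h)\prod_{j\in I}\sin\delta_j
\]
with $X_I$ analytic near $Y\times[0,2]^d$. Condition \eqref{eq: diagonal} says that $X_{\{i\}}(c,0)=0$, and then $X_{\{i\}}=\sum_jh_j\int_0^1(\partial_{h_j}X_{\{i\}})(c,\tau h)\,d\tau$. Thus $X=\sum_lX_l(c,h)g_l$ for finitely many fixed $g_l\in B'$, where the $X_l$ depend linearly and continuously on $X$.

In $\B\otimes\C$, the spectrum of $e^{ic_j}$ lies in the unit circle and the spectrum of $h_j$ lies in $[0,2]$. So the holomorphic functional calculus defines the element $\sum_lX_l(c,h)g_l$, continuously in $X$. On trigonometric polynomials in $(c,\delta)$ satisfying \eqref{eq: diagonal}, this map agrees with $B'\to\B$. These are dense, as we see by approximating the $X_l$, so the map is a homomorphism into $\B$. Finally, every element of $B'$ is a quotient of two such polynomials with nowhere vanishing denominator, since a denominator $Q(c,\delta)$ may be replaced by $Q(c,\delta)Q(c,-\delta)$. So the two maps agree on $B'$.
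\end{proof}

We use the same symbol for an analytic function and for its image in $\B$. The closure $\overline\sC\subset\B$ is closed under products. It contains $K_s$ for every positive analytic $s$, because $s^{1/a}$ is an analytic limit of positive elements of $\sO$.

For $0\ne k\in\Z^d$ and $C\ge1$, consider the functions
\begin{equation}\label{eq: f}
f_\theta(t)=1+C\big(1-\cos(k\cdot t-\theta)\big)\,,\qquad\theta\in\R/2\pi\Z\,.
\end{equation}
We take either $s_\theta=f_\theta$ and $\mu=\lambda$, or $s_\theta=f_\theta^{-1/\lambda}$ and $\mu=1/\lambda$. Writing $\langle\cdot\rangle$ for the mean over $\theta$, in both cases we have
\begin{equation}\label{eq: average}
\langle K_{s_\theta}\rangle=\kappa_0+C\kappa_1D_k\,,\qquad\kappa_0=\langle f_\theta(0)^{1-\mu}\rangle\le1+2C\,,\qquad\kappa_1=\langle f_\theta(0)^{-\mu}\cos\theta\rangle\in[0,1]\,.
\end{equation}
Riemann sums converge analytically, so this mean lies in $\overline\sC$. In one of the two cases $\mu>1$. Then $\kappa_0\le1$, and $C\kappa_1=(1+C)\langle f_\theta(0)^{-\mu}\rangle-\kappa_0$ tends to infinity with $C$, because $f_\theta(0)\le\frac32$ for $|\theta|\le C^{-1/2}$. We conclude that $D_k\in\overline\sC$ for all $k$.

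\begin{lemma}\label{lem: interior}
Every element of $R$ that is sufficiently close to $T_0$ in $\B$ lies in $\sC$.
\end{lemma}
\begin{proof}
A {\em state} is a linear functional $\Lambda$ on $R$ that is nonnegative on $\sC$ and has $\Lambda(e)=1$. States have norm one, so they extend to $\B$, and they form a weak$^*$ compact set. By the Hahn--Banach theorem applied to $X\mapsto\inf\{c\mid X\le ce\}$, an element of $R$ on which all states are positive lies in $\sC$. It therefore suffices to prove $\Lambda(T_0)>0$ for every state.

Otherwise $\Lambda(1)=\Lambda(D_{e_i})=0$. The identity
\[
2D_kD_l+D_{k+l}+D_{k-l}=2D_k+2D_l\,,
\]
all of whose terms lie in $\overline\sC$, then gives $\Lambda(D_k)=0$ for all $k$. Let $s$ be a positive trigonometric polynomial. The mean of $K_{s\circ g}$ over the maps $g(t)=\pm t+\theta$, $\theta\in Y$, is a finite linear combination of $1$ and the $D_k$. So the continuous nonnegative function $g\mapsto\Lambda(K_{s\circ g})$ has mean zero, and $\Lambda(K_s)=0$. By approximation $\Lambda(K_s)=0$ for all $s\in\sS$, contrary to $\Lambda(e)=1$.
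\end{proof}

\subsection{Packets of small cost}
For every integer $j\ne0$, the $j$th powers of the positive elements of $\sO$ span $\sO$ over $\Q$. Indeed, these elements form a group, and $f$ is a rational combination of the functions $(f+n)^{|j|}$ for $|j|+1$ large integers $n$.

\begin{lemma}\label{lem: cheap}
For every $\phi\in\m^2$ there are packets in which the norm of the kernel and both costs of $\phi$ are arbitrarily small.
\end{lemma}
\begin{proof}
Taking the union of packets adds their kernels and does not increase costs. So we may treat the two costs separately. The functions $\phi$ for which the statement holds form a $\Q$-vector space. Multiplying all members of a packet by $s$ multiplies its kernel by $K_s$, and multiplies the represented function by $s$ or $s^{-\lambda}$. By the remark above, this vector space is an ideal of $\sO$. The functions $1-\cos(k\cdot t)$, $k\in\sK$, generate $\m^2$: their only common zero is $0$, and their quadratic terms span all quadratic forms. So we may assume $\phi=1-\cos(k\cdot t)$.

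Use \eqref{eq: f}, with $s_\theta=f_\theta$ for the first cost and $s_\theta^{-\lambda}=f_\theta$ for the second. All implied constants below are independent of $C$. For the moment we allow analytic members and real weights. Let $\theta$ run through $2\pi\Z/n$, with $n$ large in terms of $C$. Give $s_\theta/s_\theta(0)$ the weight $s_\theta(0)^{1-\lambda}/(Cn)$, and add the constant function with weight $1$. By \eqref{eq: average}, the kernel has norm $O(1)$.

Let $\bar f$ be the mean of the $f_\theta$ with $|\theta|\le C^{-1/2}$. There are $n'\ge nC^{-1/2}/4$ of them, and they satisfy $1\le f_\theta(0)\le\frac32$. We have
\[
\phi=\frac{\bar f-\bar f(0)}{C\kappa}\qquad\text{for some }\kappa\in[\tfrac12,1]\,.
\]
This representation has cost $O\big(n'(n'C)^{-2}Cn+C^{-2}\big)=O(C^{-1/2})$.

Now replace the members by analytically close elements of $\sS$ with value $1$ at $0$, and the weights and coefficients by close rational numbers. The bounds persist. The represented function becomes $\phi-r$, where $r\in\sO$ and $Cr$ is analytically as small as we wish. The function $Cr$ is a fixed rational combination of the $(1+jCr)^a$, $0\le j\le a$, and also of the $(1+jCr)^b$, $0\le j\le b$. Adjoin with weight $1$ the normalizations of the functions $(1+jCr)^a$ for the first cost, or $(1+jCr)^{-b}$ for the second. The kernel still has norm $O(1)$, and $r$ has cost $O(C^{-2})$.

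Finally, multiply all weights by a rational number close to $C^{-1/4}$. The norm of the kernel and the cost of $\phi$ are now both $O(C^{-1/4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: packet}]
Let $T=T_0+\rho T_1\in B'$. For small $\rho$, Lemma \ref{lem: interior} gives an open neighborhood $\mathcal U$ of $T$ in $\B$ with $\mathcal U\cap R\subset\sC$. By Lemma \ref{lem: localization} there is a positive $Q\in R$ with $QT\in R$. The functions $T$ and $K_s$ have rational Taylor coefficients at the origin, so linear relations among their products are defined over $\Q$. After a perturbation we may thus assume $Q,QT\in R_\Q$.

Restriction to $\{t=0\}$, to $\{t'=0\}$ and to $\{t=t'\}$ gives three homomorphisms $R_\Q\to\sO$. They are surjective, by the remark preceding Lemma \ref{lem: cheap} with $j=-b$, $a$ and $a-b$, and they take $Q$ to units. Choose $Q_1,Q_2,Q_3\in R_\Q$ such that $1-QQ_i$ lies in the kernel of the $i$th homomorphism, and put $Z=\prod_i(1-QQ_i)^2$. Choose $T'\in R_\Q$ close to $T$ in $\B$, and define
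\[
K=T+Z(T'-T)=(1-Z)T+ZT'\,.
\]
Then $K\in\mathcal U$. Also $K\in R_\Q$, because $Q$ divides $1-Z$.

In the ring $\sO\otimes_\Q\sO$ we have $K-T\in(\m^2\otimes\m^2)\mathcal I^2$, where $\mathcal I$ is the ideal of the diagonal. Over $\Q(i)$, the ideal $\mathcal I$ is generated by the elements $x_j=e^{i\delta_j}-1$. Up to units, $D_{e_j}=x_j^2$ and $D_{e_j+e_l}=(x_j+x_l+x_jx_l)^2$. Hence the $D_k$ with $k\in\sK$ generate $\mathcal I^2$, and $K$ has the form \eqref{eq: K}.

By Lemma \ref{lem: cheap}, there is a packet in which the given elements of $\m^2$ have costs as small as required, and whose kernel $K'$ satisfies $K-K'\in\mathcal U$. Then $K-K'\in\sC\cap R_\Q$. A rational linear system with a nonnegative real solution has a nonnegative rational solution. Since $K_s$ is a positive rational multiple of $K_{s/s(0)}$, it follows that $K-K'$ is the kernel of a packet. Take the union of the two packets.
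\end{proof}

\section{A rational pencil with a sphere of solutions}\label{sec: pencil}

For a prime $p$, let $V\subset\Q^{\F_p}$ be the space of vectors with sum zero. Powers of vectors are taken entrywise, and $\bar s$ denotes the mean of the entries of $s$.

\begin{proposition}\label{prop: pencil}
There are an odd prime $p$, a nonzero subspace $L\subset V$, a power of two $n$, and a similarity $M$ from $L$ to the traceless symmetric rational $n\times n$ matrices, with the following property. For every small $\varepsilon>0$ there is an embedded $m$-sphere $\Sigma_\varepsilon\subset\R_{>0}^{\F_p}$ such that for all $s\in\Sigma_\varepsilon$:
\begin{enumerate}
\item $s=1+O(\varepsilon)$, the mean of $s^{-\lambda}$ is $1$, and $\bar s=1+O(\varepsilon^2)$ depends only on $\varepsilon$;
\item the vectors $\xi=s-\bar s$ and $\eta=(1-s^{-\lambda})/\lambda$ lie in $L\otimes\R$, and
\[
\gamma I-M(\xi)\succeq0\,,\qquad\big(\gamma I-M(\xi)\big)\big(\gamma'I+M(\eta)\big)=0\,,
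\]
where $\gamma=\varepsilon(1+2\varepsilon^2)^{1/(2\lambda)}$ and $\gamma'=\varepsilon(1+2\varepsilon^2)^{-1/2}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\rho$ be a small power of $\frac12$ with $\rho|\sK|<1$, and take $K$ from Theorem \ref{thm: packet}. Define
\[
A(t)=1+\sum_i(1-\cos t_i)\,,\qquad y(t)=(\sin t_2,\ldots,\sin t_d,\,1-\cos t_1,\ldots,1-\cos t_d,\,A-1)\in\R^{2d}\,.
\]
Then $K(t,0)=K(0,t)=A(t)$, and a direct expansion gives
\begin{equation}\label{eq: T0}
A(t)A(t')-T_0(t,t')=\langle y(t),y(t')\rangle+\sin t_1\sin t_1'\,.
\end{equation}

{\em Step 1: the matrices.} We define traceless symmetric $n\times n$ matrices $F(t)$ and $H(t)$ in block diagonal form, with $n$ a large power of two. On half of the coordinates, both are direct sums of copies of $\sum_jy_j\Gamma_j$, see \eqref{eq: Clifford}. The other half is divided into $n/8$ blocks of size four. Each block has a label $(k,\phi,\psi)$, where $k\in\sK\cup\{0\}$ and $\phi,\psi$ vanish to second order at $0$. On this block we put
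\[
F=\bigoplus_\pm\big(\sin t_1\,\Theta\pm\phi\,(I-\Theta)\big)\,,\quad H=\bigoplus_\pm\big(\sin t_1\,\Theta\pm\psi\,(I+\Theta)\big)\,,\quad\Theta=\cos(k\cdot t)\sigma_z+\sin(k\cdot t)\sigma_x\,.
\]
Its contribution to $\tr F(t)H(t')$ is $4\sin t_1\sin t_1'(1-D_k)+4\phi(t)\psi(t')D_k$.

For each $k\in\sK$ we use $\rho n/8$ blocks: one with label $(k,\phi_{kj},\frac n8\psi_{kj})$ for each term of \eqref{eq: K}, and the others with label $(k,0,0)$. The remaining blocks, a positive fraction of the total, have label $(0,0,0)$. Write $\langle F,H\rangle=\frac1n\tr FH$. By \eqref{eq: K} and \eqref{eq: T0},
\begin{equation}\label{eq: FH}
2\langle F(t),H(t')\rangle=A(t)A(t')-K(t,t')\,.
\end{equation}
Moreover $F(0)=H(0)=0$, and $F$ and $H$ have the same first derivatives at $0$. Let $F^\perp$ and $H^\perp$ be the components of $F$ and $H$ orthogonal to the span of these derivatives. Their entries lie in $\m^2$.

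{\em Step 2: the vectors.} Choose a packet with kernel $K$ in which both costs of all entries of $F^\perp$ and $H^\perp$ are less than $\lambda/(2n)$. Its total weight is $K(0,0)=1$. By Dirichlet's theorem there is an odd prime $p$ such that $p-1$ is a common denominator of the weights. After repeating members, the packet consists of functions $s_z$, $z\in\F_p^*$, of weight $1/(p-1)$ each. Put $s_0=A^{-1/\lambda}$, and let $s(t)=(s_z(t))_{z\in\F_p}$. The mean of $s^{-\lambda}$ is $A$, and $p\bar s=(p-1)A+A^{-1/\lambda}$.

The vectors $\xi(t)=s-\bar s$ and $\eta(t)=(A-s^{-\lambda})/\lambda$ have sum zero. They vanish at $0$ and have the same first derivatives there. With $\kappa=\lambda/(2p-2)$, equation \eqref{eq: FH} becomes
\begin{equation}\label{eq: cross}
\kappa\langle\xi(t),\eta(t')\rangle=\langle F(t),H(t')\rangle\,.
\end{equation}

{\em Step 3: matching the other inner products.} Consider the difference
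\[
\Delta(t,t')=\kappa\langle\xi(t),\xi(t')\rangle-\langle F(t),F(t')\rangle\,.
\]
It is a rational quadratic form on the dual of a finite-dimensional space of germs with rational Taylor coefficients, all vanishing at $0$. Differentiating \eqref{eq: cross} at $t'=0$ shows that the functionals $\partial_i|_0$ lie in its radical.

We claim that $\Delta\succeq0$. Let $\ell$ be a linear functional. After adding a combination of the $\partial_i|_0$, we may assume $\ell(F)=\ell(F^\perp)$. Each entry $\phi$ of $F^\perp$ has a representation $\sum_zc_zs_z$ with $\sum_zc_z^2\le\kappa/n$. Since $\sum_zc_z=\phi(0)=0$, we also have $\phi=\sum_zc_z\xi_z$, and so $\ell(\phi)^2\le\frac\kappa n|\ell(\xi)|^2$. Summing over the $n^2$ entries gives $\langle\ell(F),\ell(F)\rangle\le\kappa|\ell(\xi)|^2$, as claimed.

By the four-square theorem, for every rational $w>0$ we can write $\Delta=w\sum_j\phi_j(t)\phi_j(t')$ with at most $4\operatorname{rank}\Delta$ terms, where the germs $\phi_j$ have rational Taylor coefficients and vanish to second order. The same holds for the analogous difference formed from $\eta$ and $H$.

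Now replace $F$ and $H$ by direct sums of $2^r$ copies, with $r$ large, and call the new size $n$. No inner product changes. Changing a label $(0,0,0)$ to $(0,\phi,0)$ adds $\frac8n\phi(t)\phi(t')$ to $\langle F(t),F(t')\rangle$, and it does not affect $\langle F(t),H(t')\rangle$ or $\langle H(t),H(t')\rangle$. Labels $(0,0,\psi)$ act in the same way on $H$. We can therefore make both differences vanish while keeping \eqref{eq: cross}.

The Taylor coefficients of $(F,H)$ now have $\kappa$ times the Gram matrix of the Taylor coefficients of $(\xi,\eta)$. Let $L\subset V$ be the span of the latter. There is then a rational similarity $M$ on $L$ with $M(\xi(t))=F(t)$ and $M(\eta(t))=H(t)$ near $0$.

{\em Step 4: the sphere.} Consider the points $t$ near $0$ with $\sin t_1=\varepsilon$ and $A(t)^2=1+2\varepsilon^2$. The second equation reads
\[
\sum_{i\ge2}(1-\cos t_i)=\sqrt{1+2\varepsilon^2}+\sqrt{1-\varepsilon^2}-2=\tfrac12\varepsilon^2+O(\varepsilon^4)\,.
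\]
So these points form a sphere of dimension $d-2=m$, on which $t=O(\varepsilon)$. By \eqref{eq: T0} we have $|y|=\varepsilon$ on this sphere. Hence $\varepsilon I-F\succeq0$ and $(\varepsilon I-F)(\varepsilon I+H)=0$ on the first half of the coordinates. The same holds on the second half. Indeed, there the two factors have $2\times2$ blocks $(\varepsilon\mp\phi)(I-\Theta)$ and $(\varepsilon\pm\psi)(I+\Theta)$, with $\Theta^2=I$ and $\phi=O(\varepsilon^2)$.

The map $F$ is an immersion at $0$, hence so is $s$. Let $\Sigma_\varepsilon$ be the image of the sphere under $A^{1/\lambda}s$, where the factor $A^{1/\lambda}$ is constant on the sphere. This rescaling multiplies $\xi$ by $A^{1/\lambda}$ and $\eta$ by $A^{-1}$, which gives (1) and (2).
\end{proof}

\section{Pencils with disjoint supports}\label{sec: supports}

The entries of $M$ are arbitrary rational linear forms. In this section we show that, after passing to a multiple, the linear forms occurring as entries can be prescribed.

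\begin{theorem}\label{thm: supports}
Let $J_0\colon E\to\Q^r$ and $J_1\colon E\to\Q^{r'}$ be similarities on a rational Euclidean space $E$. For the pairs $i<j$ in a finite totally ordered set, let $N_{ij}(x)=g_{ij}\diag(J_0x)g_{ij}'$, where $g_{ij},g_{ij}'$ are signed permutation matrices. Then there are an integer $k$ and real matrices $U_i$ with $rk$ orthonormal columns such that:
\begin{enumerate}
\item the matrices $U_iU_i^{\mathsf T}$ are rational, and all their diagonal entries equal one number $\theta>0$;
\item each entry of $U_i(N_{ij}(x)\otimes I_k)U_j^{\mathsf T}$ is a fixed rational multiple of one coordinate of $J_1x$.
\end{enumerate}
\end{theorem}

We first work over the union $\K$ of all cyclotomic fields, which contains the square roots of all rational numbers. A {\em monomial matrix} is a permutation matrix whose nonzero entries have been replaced by roots of unity.

\begin{definition}
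A {\em system of size $h$} consists of an integer $k$, disjoint finite sets of labels $A_i$, and $h\times rk$ matrices $U_a$ over $\K$ with $\sum_{a\in A_i}U_a^*U_a=I$ for each $i$. Its {\em blocks} are
\[
N_{ab}(x)=U_a(N_{ij}(x)\otimes I_k)U_b^*\,,\qquad a\in A_i,\ b\in A_j,\ i<j\,.
\]
Let $J\colon E\to\K^h$ be linear and let $\sG$ be a set of unitary matrices. The system has {\em type} $(J,\sG)$ if every block has the form $g_{ab}J(x)v_{ab}^*$ with $g_{ab}\in\sG$ and $v_{ab}\in\K^h$. We call $J$ {\em attainable} if, after appending zero coordinates to $J$, there is a system of type $(J,\sG)$ with $\sG$ the group of monomial matrices.
\end{definition}

We use two elementary operations on a system of type $(J,\sG)$.
\begin{itemize}
\item[(a)] Let $Z$ be an isometry such that $Z\sG\subset\sG'Z$. Replacing $U_a$ by $ZU_a$ gives type $(ZJ,\sG')$. In particular, we may always append zero coordinates.
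\item[(b)] Let $J=J'\otimes w$ for a constant vector $w$, and suppose that each element of $\sG$ is a product $g'\otimes g''$ with $g'\in\sG'$. Splitting each $U_a$ into the matrices $(I\otimes e_l^{\mathsf T})U_a$ gives type $(J',\sG')$.
\end{itemize}
The third operation is teleportation. A {\em frame} is a finite set $\sF$ of $h\times h$ matrices over $\K$ such that $\sum_{F\in\sF}|\tr F^*X|^2$ is a fixed positive rational multiple of $\tr X^*X$. By Schur orthogonality, an irreducible finite unitary group is a frame, and so is its product with a unitary matrix.

\begin{lemma}\label{lem: move}
Consider a system of size $h$, a frame $\sP$, and a frame $\sF_{ab}$ for each ordered pair of distinct labels. There is a system of size $h$ in which every block is a scalar multiple of $FPN_{ab}(x)(F'P')^*$, for some block $N_{ab}$ of the given system and some $F\in\sF_{ab}$, $F'\in\sF_{ba}$ and $P,P'\in\sP$.
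\end{lemma}
\begin{proof}
Let $\mathcal E=\bigotimes_c\operatorname{Mat}_h(\K)$, with one factor for each label $c$. The new labels are the triples $(a,P,(F_c)_{c\ne a})$ with $P\in\sP$ and $F_c\in\sF_{ca}$. To such a triple we attach the map
\[
Z\colon\K^h\otimes\mathcal E\to\K^h\,,\qquad v\otimes\bigotimes_cX_c\longmapsto X_aPv\prod_{c\ne a}\tr(F_c^*X_c)\,.
\]
For fixed $a$, the sum of the $Z^*Z$ is a positive rational scalar. Indeed, up to such a scalar we may replace every frame by the matrix units, and then the coordinates of the maps $Z$ are exactly the coordinates of $\K^h\otimes\mathcal E$. So suitable multiples of the matrices $Z(U_a\otimes I_{\mathcal E})$ form a system.

If $Z'$ belongs to $(b,P',(F_c'))$, then summing over the standard basis of $\mathcal E$ gives
\[
Z(N_{ab}\otimes I_{\mathcal E})Z'^*=F_a'PN_{ab}(F_bP')^*\prod_{c\ne a,b}\tr(F_c^*F_c')\,.\qedhere
\]
\end{proof}

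For a prime $\ell$, the {\em Pauli group} $\sP$ of size $\ell^e$ is generated by the translations of functions on $\F_\ell^e$ and the multiplications by characters. It is an irreducible finite $\ell$-group of monomial matrices. Its elements are tensor products of $\ell\times\ell$ matrices, and it is normalized by the Fourier transform in any set of coordinates.

\begin{lemma}\label{lem: Pauli}
If there is a system of size $\ell^e$, $e\ge1$, and type $(J,\sG)$ with $\sG$ monomial, then there is a system of type $(J,\sP)$.
\end{lemma}
\begin{proof}
Let the nonzero entries of the $g_{ab}$ be powers of a primitive $\mu$th root of unity $\zeta$. Let $w=\mu^{-1/2}(1,\zeta,\ldots,\zeta^{\mu-1},0,\ldots,0)$ have length $\ell^{e'}\ge\mu+2$. Cyclic shifts of the first $\mu$ coordinates multiply $w$ by the powers of $\zeta$. So for each $g_{ab}$ there is a permutation matrix taking $v\otimes w$ to $g_{ab}v\otimes w$ for all $v$. It can be chosen even, because $w$ has two zero coordinates. By (a) we obtain a system of type $(J\otimes w,\mathrm{Alt})$, where $\mathrm{Alt}$ is the alternating group of the set $\F_\ell^{e+e'}$. By (b), it suffices to replace $\mathrm{Alt}$ by the Pauli group $\sP$ of this size.

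Let $\sH_0=\sP$, and let $\sH_{j+1}$ be the set of unitary $g$ such that $\sP u\sP g\subset\sH_j$ for some unitary $u$ over $\K$. These sets increase with $j$. Call their union $\sH$. If all $g_{ab}$ lie in $\sH_{j+1}$, we apply Lemma \ref{lem: move} with $\sF_{ab}=\sP u_{ab}$ for the pairs indexing blocks, and with $\sP$ for all other frames. The result has type $(J\otimes w,\sH_j)$. So it suffices to prove $\mathrm{Alt}\subset\sH$.

We claim that $\sP g\subset\sH$ implies $Gg\subset\sH$ for every finite $\ell$-group $G\supset\sP$ of monomial matrices. Take a subnormal series $\sP=G_0\triangleleft G_1\triangleleft\cdots\triangleleft G$. If the finite set $G_ig$ lies in $\sH_j$ and $u\in G_{i+1}$, then $\sP u^{-1}\sP ug\subset G_ig$, so that $ug\in\sH_{j+1}$. The claim follows by induction.

Consider an $\ell$-cycle that translates one affine line along itself and fixes all other points. It lies with $\sP$ in a finite $\ell$-group. In coordinates $(y,t)$ with $t$ along the line, take the monomial matrices whose nonzero entries are $\ell$th roots of unity and whose permutations have the form $(y,t)\mapsto(y+y_0,t+f(y))$ for an arbitrary function $f$. By the claim, all products of such cycles lie in $\sH$. The commutator of two cycles whose lines meet in one point is a $3$-cycle, and every non-collinear triple supports such a commutator. These $3$-cycles generate $\mathrm{Alt}$.
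\end{proof}

\begin{lemma}\label{lem: reflections}
The reflection in a rational unit vector takes attainable maps to attainable maps.
\end{lemma}
\begin{proof}
We let matrices act as the identity on appended coordinates. Monomial matrices preserve attainability by (a). For a prime $\ell$, append coordinates to reach a size $\ell^e$ with $e\ge2$. Let $\Phi$ be the unitary Fourier transform in the first two coordinates of $\F_\ell^e$. Let $D$ be diagonal, with entry $e^{2\pi ixy/\ell}$ at $(x,y,0,\ldots,0)$ and $1$ elsewhere. By Lemma \ref{lem: Pauli} and (a), the matrix $C_\ell=\Phi^{-1}D\Phi$ preserves attainability. It acts on only $\ell^2$ coordinates, and it takes the basis vector at the origin to $(e^{-2\pi ixy/\ell}/\ell)_{x,y}$.

The monomial matrices and the $C_\ell$ have finite order, so the whole group $G$ that they generate preserves attainability. By induction on the number of prime factors of $n$, for any $n^2$ coordinates there is an element of $G$ that acts only on them and takes the first basis vector to $(1,\ldots,1)/n$.

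Let $v$ be an integer vector of integer length $n$. Spreading its $i$th coordinate over $v_i^2$ coordinates and changing signs, we take $v$ to the all-ones vector on $n^2$ coordinates, and from there to $ne_1$. So the reflection in $v$ is conjugate under $G$ to a sign change, and it lies in $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: supports}]
Start with the system having one label for each $i$, with $U_i=I_r$. Apply Lemma \ref{lem: move}, where $\sP$ and the $\sF_{ij}$ with $i<j$ are the group of signed permutation matrices, and $\sF_{ji}=\{e_lv^{\mathsf T}\mid1\le l\le r,\ v\in\{\pm1\}^r\}$. Since $\diag(J_0x)v=\diag(v)J_0x$, we see that $J_0$ is attainable.

Replacing $J_1$ by $(c_1J_1,\ldots,c_4J_1)$ with suitable $c_i\in\Q$, we may assume $|J_1x|=|J_0x|$. Place the two maps on disjoint sets of coordinates, and let $E_-$ be the image of $J_0-J_1$. It is orthogonal to the image of $J_0+J_1$. Add three copies of $E_-$ on new coordinates. By the four-square identity, the sum of the four copies has a rational orthonormal basis. The product of the reflections in this basis takes $J_0$ to $J_1$. So $J_1$ is attainable by Lemma \ref{lem: reflections}.

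Stack the matrices $U_a$, $a\in A_i$, of a corresponding system. This gives isometries $U_i$ over $\K$ satisfying (2) with multiples in $\K$ and with adjoints in place of transposes. Delete their zero rows. For a row $u$, the mean $\tau_u$ of the Galois conjugates of $uu^*$ is a positive rational number. Choose a rational $\theta_0>0$ such that all $n_u=\tau_u/\theta_0$ are integers, and replace each row $u$ by $n_u$ copies of $u/\sqrt{n_u}$. Now $\tau_u=\theta_0$ for every row.

All entries lie in $\Q(\zeta)$ for some primitive $\mu$th root of unity $\zeta$. For $c\in\Q(\zeta)$, define the rational $\mu\times\mu$ matrix
\[
\iota(c)=\tfrac1\mu\big(\Tr_{\Q(\zeta)/\Q}(c\,\zeta^{j-l})\big)_{j,l}=\sum_\sigma\sigma(c)f_\sigma f_\sigma^*\,,\qquad f_\sigma=\mu^{-1/2}\big(\sigma(\zeta)^j\big)_j\,,
\]
where $\sigma$ runs over the Galois group. The $f_\sigma$ are orthonormal, so $\iota$ is $\Q$-linear and multiplicative, and $\iota(\bar c)=\iota(c)^{\mathsf T}$. Write the projection $\iota(1)$ as $ZZ^{\mathsf T}$ for a real isometry $Z$, and apply $\iota$ to matrices entrywise. Then the matrices $\iota(U_i)(I\otimes Z)$ have the required properties.
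\end{proof}

The rational multiples in Theorem \ref{thm: supports} can be made equal up to sign.

\begin{lemma}\label{lem: scalars}
Let positive rational numbers $c_{ab}=c_{ba}$ be given for the pairs of distinct elements of a finite set $X$. There are real orthogonal matrices $O_a$ of a common size, and a number $\varrho>0$, such that all entries of $c_{ab}O_aO_b^{\mathsf T}$ lie in $\{0,\pm\varrho\}$ for $a\ne b$.
\end{lemma}
\begin{proof}
We may assume that the $c_{ab}$ are integers dividing an integer $D$. By \eqref{eq: Clifford}, for every integer $w\ge1$ there is a symmetric orthogonal matrix $Z_w=w^{-1/2}(\Gamma_1+\cdots+\Gamma_w)$ with entries in $\{0,\pm w^{-1/2}\}$. For the subsets $I\subset X$ of size one or two, set $w(\{a\})=\prod_{b\ne a}c_{ab}$ and $w(\{a,b\})=D/c_{ab}$. Let $O_a$ be the tensor product over all such $I$, with factor $Z_{w(I)}$ if $a\in I$ and the identity of the same size otherwise. The product of the $w(I)$ over the sets containing exactly one of $a,b$ equals $c_{ab}^2D^{2(|X|-2)}$. So we may take $\varrho=D^{2-|X|}$.
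\end{proof}

\begin{proposition}\label{prop: design}
Let $p$, $L$ and $M$ be as in Proposition \ref{prop: pencil}. There are a finite totally ordered set $X$, edge-disjoint regular graphs $E_1$ and $E_2\ne\emptyset$ on $X$, signs $\epsilon_{ab}$ on their edges, permutations $\pi_{ab}$ of $\F_p$ for the edges $a<b$ of $E_2$, and numbers $\theta,\varrho>0$, with the following properties.
\begin{enumerate}
\item If $A_1$ is the signed adjacency matrix of $E_1$, then $\Pi=\theta I+\varrho A_1$ is an orthogonal projection.
\item For a nontrivial character $\chi$ of $\F_p$ and $\xi\in L\otimes\R$, let $A_\chi(\xi)$ be the Hermitian matrix supported on $E_2$ with entries $\epsilon_{ab}\sum_z\chi(z)\xi(\pi_{ab}(z))$ for $a<b$. There is an isometry $U_\chi$, independent of $\xi$, with
\[
U_\chi U_\chi^*=\Pi\,,\qquad\varrho A_\chi(\xi)=U_\chi(M(\xi)\otimes I)U_\chi^*\,.
\]
\end{enumerate}
\end{proposition}
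\begin{proof}
The $n^2$ tensor products of $I_2,\sigma_x,\sigma_z,\sigma_x\sigma_z$ are signed permutation matrices that form an orthogonal basis of the $n\times n$ matrices. We index them as $P_e$ by the additive group of the field $\F=\F_{n^2}$, so that $P_0=I$ and $P_fP_eP_f^{-1}=\psi_f(e)P_e$, where $\psi_f$ runs through the additive characters of $\F$. Write $M=\sum_e\ell_eP_e$ with rational linear forms $\ell_e$ on $L$. Then $\ell_0=0$, and $\ell_e=0$ unless $P_e$ is symmetric.

Order $\F$ arbitrarily. For $i<j$ in $\F$, define a linear map on $E=V\otimes L$ by
\[
N_{ij}(c\otimes\xi)=\bigoplus_{\kappa\in\F^*}\ \bigoplus_{g\colon\F\to\F_p}c\big(g(i)-g(j)\big)\,\ell_{\kappa(i-j)}(\xi)\,P_{\kappa(i-j)}\,,
\]
where $g$ runs over all functions. Each pair $(z,e)\in\F_p\times\F^*$ contributes the form $c(z)\ell_e(\xi)$ equally often, and this number does not depend on $(i,j)$. So $N_{ij}$ has the shape required in Theorem \ref{thm: supports}, for a fixed similarity $J_0$. For $x\in E\otimes\C$, let $N(x)$ be the Hermitian block matrix with blocks $N_{ij}(x)$ above the diagonal and zero diagonal blocks.

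For real $\xi$, the matrix $N(\chi\otimes\xi)$ is unitarily equivalent to copies of $M(\xi)$, by a unitary matrix independent of $\xi$. Indeed, in the summand $(\kappa,g)$ a diagonal conjugation removes the factors $\chi(g(i)-g(j))$, and a relabeling removes $\kappa$. The Fourier transform on $\F$ then takes $(\ell_{i-j}(\xi)P_{i-j})_{i,j}$ to $\bigoplus_fP_fM(\xi)P_f^{-1}$.

Let $J_1$ have the coordinates $x_\pi(c\otimes\xi)=\sum_zc(z)\xi(\pi(z))$, where $\pi$ runs over the permutations of $\F_p$. It is a similarity by Schur orthogonality, because $V$ is an absolutely irreducible representation of the symmetric group. Apply Theorem \ref{thm: supports} and put $U=\bigoplus_iU_i$. The projection $UU^{\mathsf T}$ is rational and block diagonal, with diagonal $\theta$. The matrix $U(N(x)\otimes I)U^{\mathsf T}$ has zero diagonal blocks, and its entries above them are rational multiples of single forms $x_\pi$.

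Thus each pair of rows carries at most one nonzero rational coefficient. Apply Lemma \ref{lem: scalars} to the absolute values of these coefficients, using $1$ for the other pairs, and replace $U$ by $(\bigoplus_aO_a)(U\otimes I)$. Let $X$ be the new set of rows, ordered compatibly with the blocks. The diagonal of $\Pi=UU^{\mathsf T}$ is still $\theta$, and all other nonzero coefficients are $\pm\varrho$. This defines $E_1$, $E_2$, the signs and the permutations, and it proves (1) and (2). The graph $E_2$ is nonempty since $M\ne0$.

It remains to check regularity. From $\Pi^2=\Pi$ we get $\theta^2+\varrho^2\deg_{E_1}(a)=\theta$. For $E_2$, let $x$ run over an orthonormal basis of $E\otimes\R$. Each $x_\pi$ has squared norm $\dim L$. So the $a$th diagonal entry of $\sum_xU(N(x)^2\otimes I)U^{\mathsf T}$ is $\varrho^2\dim L\cdot\deg_{E_2}(a)$. On the other hand, every diagonal block of $\sum_xN(x)^2$ is the scalar $(1-\frac1p)\sum_e\|\ell_e\|^2$. As $U$ is block diagonal with rows of squared norm $\theta$, that entry does not depend on $a$.
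\end{proof}

\section{Construction of the equilibria}\label{sec: assembly}

We keep the data of Propositions \ref{prop: pencil} and \ref{prop: design}. Extend the signs $\epsilon_{ab}$ arbitrarily to all pairs, take $q$ and the $d_a$ from Lemma \ref{lem: Gauss}, and put $g=\sqrt q/\varrho$. None of these data depend on $\varepsilon$.

For small real $v$, define a positive even function $\beta_v$ on $\F_p$ by
\[
\beta_v(0)^{-\lambda}=1-\lambda v\,(1-1/p)\,,\qquad\beta_v(z)^{-\lambda}=1+\lambda v/p\quad(z\ne0)\,.
\]
The mean of $\beta_v^{-\lambda}$ is $1$, and the mean of $\beta_v$ is $1+O(v^2)$. For every nontrivial character $\chi$,
\[
\sum_z\chi(z)\beta_v(z)^{-\lambda}=-\lambda v\,,\qquad\sum_z\chi(z)\beta_v(z)=\beta_v(0)-\beta_v(1)=:h(v)=v+O(v^2)\,.
\]

Let $s\in\Sigma_\varepsilon$, and put $v_1=\gamma'$ and $v_0=g\theta\gamma'$. For $a<b$ in $X$, let $f_{ab}=s\circ\pi_{ab}$ on $E_2$, let $f_{ab}=\beta_{v_1}$ on $E_1$, and let $f_{ab}=1$ otherwise. We define a symmetric matrix indexed by $\sX=X\times\F_q\times\F_p$. Its entry at $\big((a,y,z),(b,y',z')\big)$ is
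\begin{equation}\label{eq: distances}
\begin{cases}
f_{ab}\Big(z-z'-\Tr\dfrac{(y-y')^2}{d_a-d_b}\Big)&\text{if }a<b\,,\\
\beta_{v_0}(z-z')&\text{if }a=b,\ y=y'\,,\\
1&\text{if }a=b,\ y\ne y'\,.
\end{cases}
\end{equation}
The quadratic terms play the same role as in the construction of mutually unbiased bases in \cite{WF}. The diagonal of this matrix is $s_*=\beta_{v_0}(0)$. Define
\[
\nu=h(v_0)+g(1-\theta)h(v_1)+g\gamma=2g\varepsilon+O(\varepsilon^2)\,.
\]

\begin{proposition}\label{prop: assembly}
Let $S$ and $W$ be the matrices associated with \eqref{eq: distances} in Lemma \ref{lem: criterion}. For small $\varepsilon>0$ and all $s\in\Sigma_\varepsilon$ we have $W\mathbf 1=0$, $\nu I-S\succeq0$ and $(\nu I-S)W=0$. Moreover $S\mathbf 1=\sigma\mathbf 1$, where $\sigma$ depends only on $\varepsilon$.
\end{proposition}
\begin{proof}
The space $\C^\sX$ is the orthogonal sum of the space $\mathcal V_0$ of functions independent of $z$ and of the spaces
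\[
\mathcal V_{\chi,w}=\big\{\varphi(a)\,\chi\big(-z-\Tr(2wy+d_aw^2)\big)\ \big|\ \varphi\in\C^X\big\}\,,\qquad\chi\ne1,\ w\in\F_q\,.
\]
The matrices $S$ and $W$ preserve $\mathcal V_0$, and they act on it through the sums of $f-1$ and $f^{-\lambda}-1$ over $\F_p$, for the functions $f$ in \eqref{eq: distances}. By Proposition \ref{prop: pencil}(1), we have $W=0$ and $S=O(\varepsilon^2)$ on $\mathcal V_0$. So the first three statements hold there. The last statement follows from the regularity of $E_1$ and $E_2$.

Now let $a<b$ and let $f$ be a function on $\F_p$. Substituting $v=y-y'$, completing the square and using Lemma \ref{lem: Gauss}, we get
\begin{multline*}
\sum_{y',z'}f\Big(z-z'-\Tr\frac{(y-y')^2}{d_a-d_b}\Big)\chi\big(-z'-\Tr(2wy'+d_bw^2)\big)\\
=\epsilon_{ab}\sqrt q\,\Big(\sum_u\chi(u)f(u)\Big)\,\chi\big(-z-\Tr(2wy+d_aw^2)\big)\,.
\end{multline*}
The blocks with $a>b$ are the adjoints of these. Hence $S$ and $W$ preserve $\mathcal V_{\chi,w}$. Write $M_\chi(\xi)=U_\chi(M(\xi)\otimes I)U_\chi^*$. By Proposition \ref{prop: design}, the two matrices act on $\varphi\in\C^X$ as
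\begin{align*}
S&=h(v_0)I+g\,h(v_1)(\Pi-\theta I)+gM_\chi(\xi)\,,\\
W&=-\lambda\big(v_0I+gv_1(\Pi-\theta I)+gM_\chi(\eta)\big)\,.
\end{align*}
By the choice of $v_0$, $v_1$ and $\nu$, this gives
\[
\nu I-S=g\big(\gamma\Pi-M_\chi(\xi)\big)+g\big(\gamma+h(v_1)\big)(I-\Pi)\,,\qquad W=-\lambda g\big(\gamma'\Pi+M_\chi(\eta)\big)\,.
\]
Since $\gamma+h(v_1)=2\varepsilon+O(\varepsilon^2)>0$, we conclude by Proposition \ref{prop: pencil}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: central}]
The ratio $\nu/s_*=2g\varepsilon+O(\varepsilon^2)$ is a continuous function of $\varepsilon$ alone. So for every large integer $k$ there is an $\varepsilon=O(1/k)$ with $\nu=s_*/k$. Given a large $N$, write $N=k|\sX|+r$ with $0\le r<|\sX|$. By Proposition \ref{prop: assembly} and Lemma \ref{lem: criterion}, every $s\in\Sigma_\varepsilon$ gives $N$ points in $\R^{N-1}$ with centroid $0$ and $F_i=Nx_i$. All their distances are $1+O(1/N)$.

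Since $E_2\ne\emptyset$, the matrix of squared distances is an injective affine function of $s$. So $\Sigma_\varepsilon$ embeds in the space of congruence classes. Two similar configurations with the same multiplier $N$ are congruent, because $\alpha\ne-2$. Hence $\Sigma_\varepsilon$ also embeds in the space of similarity classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Thomson}]
Fix one large $k$ in the previous proof, and take $r=0$ and $N_0=k|\sX|$. By the last statements of Proposition \ref{prop: assembly} and Lemma \ref{lem: criterion}, the $N_0$ points lie on a sphere centered at their centroid, whose radius does not depend on $s\in\Sigma_\varepsilon$. Rescale it to the unit sphere. The forces \eqref{eq: force} remain radial, so we obtain an embedded $m$-sphere of classes of equilibria on $S^{N_0-2}$.

For $N\ge N_0+2$, add a regular simplex with $N-N_0$ vertices, inscribed in the unit sphere of an orthogonal subspace of dimension $N-N_0-1$. Both parts have centroid $0$, and all distances between them equal $\sqrt2$. So the force exerted by each part on a point of the other is radial. The union is therefore an equilibrium of $N$ points, and it lies in a space of dimension at most $N-1$.
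\end{proof}

\end{document}
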